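\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp sampling conditions in high-frequency\\ Donsker theorems for L\'evy measures}
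\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A L\'evy process is observed at $n$ times at distance $\Delta\to0$, with $n\Delta\to\infty$. We determine how slowly $\Delta$ may decrease if an estimator of the distribution function of the L\'evy measure is to satisfy a Donsker theorem. If this function is $s$-H\"older and the real part of the characteristic exponent is of order $|u|^\beta$, then the condition $n\Delta^{1+2s/\beta}=o((\log n)^{2s/\beta})$ is sufficient, and it is necessary for locally uniform convergence. No moments, no density and no pilot estimate of the volatility are required. For exponents of arbitrary growth, $s\ge1$ and a bounded weighted L\'evy density, we give a criterion with a sharp constant. The estimator has a data-driven cut-off and is asymptotically equivalent to the one that observes every jump.
\end{abstract}

\section{Introduction}

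Let $(L_t:t\ge0)$ be a real L\'evy process with triplet $(\sigma^2,\gamma,\nu)$, of which only the increments
\[
X_k=L_{k\Delta}-L_{(k-1)\Delta},\qquad k=1,\dots,n,
\]
are recorded. Throughout, $\Delta=\Delta_n\to0$ and $T:=n\Delta\to\infty$. The aim is inference, in the supremum norm, on the distribution functions
\[
N(t)=\int_{-\infty}^t(1\wedge x^2)\,\nu(\mathrm dx),\qquad
\cN(t)=\begin{cases}\nu((-\infty,t]),&t<0,\\ \nu((t,\infty)),&t>0.\end{cases}
\]

\citet[Theorem 5]{NRST} proved Donsker theorems at the rate $\sqrt T$ for spectral estimators of $N$, and of $\cN$ away from the origin. For smoothness $s$ they require
\begin{equation}\label{old}
n\Delta^{1+s}\to0 .
\end{equation}
They also assume moments of order $4+\eps$, a bounded density of $(1\wedge x^4)\nu$, the bound $\|x^3\PP_\Delta\|_\infty\lesssim\Delta$ for the law $\PP_\Delta$ of $X_1$, the relation $\log^4(1/\Delta)=o(T)$, and an estimator of $\sigma^2$ with error $o_P(T^{-1/2})$. Related Donsker theorems are due to \citet{BV} for bivariate processes, under $n\Delta^3\to0$, and to \citet{HV} for It\^o semimartingales, in a polynomial window of sampling rates. \citet{KK} construct confidence bands for the L\'evy density. For fixed $\Delta$, Donsker theorems were obtained by \citet{NR} when the characteristic function decays slowly, and by \citet{Coca} for compound Poisson processes.

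Results on convergence rates suggest that \eqref{old} is not the true boundary. \citet{KR} find minimax rates for smooth functionals of $\nu$ at arbitrary frequency, and these depend on the decay of the characteristic function. \citet{R13} and \citet{JR} gain a logarithmic factor in inference on $\sigma^2$ by using frequencies of order $(\log n/\Delta)^{1/2}$. At such frequencies the inversion amplifies the noise by a power of $n$. A Donsker theorem requires that this noise leave no trace in the limit, uniformly over a class of discontinuous functionals.

The present article shows that this can be achieved up to the point where no estimator can succeed. If the real part of the characteristic exponent is of order $|u|^\beta$, $0<\beta\le2$, the exact condition is
\begin{equation}\label{new}
n\Delta^{1+2s/\beta}=o\big((\log n)^{2s/\beta}\big).
\end{equation}
With $\beta=2$ it is sufficient for every L\'evy process with an $s$-H\"older distribution function, and none of the five additional assumptions above is needed. For $\beta<2$ it improves the exponent in \eqref{old}. A second criterion covers exponents of arbitrary growth. It shows, for instance, that Gamma processes need no condition on the sampling rate.

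Section~\ref{sec:main} contains the estimator and the results. Section~\ref{sec:blocks} reduces the upper bounds to an estimate for a single block of frequencies, and Section~\ref{sec:disc} discusses the conditions and gives examples. The proofs occupy Sections~\ref{sec:proofs} and~\ref{sec:key}.

\section{Main results: The range of the Donsker theorem}\label{sec:main}

\subsection{Notation and assumptions}

We write $\F f(u)=\int e^{iux}f(x)\dd x$ and $\phi=\F\PP_\Delta=e^{\Delta\psi}$, where
\[
\psi(u)=-\frac{\sigma^2u^2}2+i\gamma u+\int\big(e^{iux}-1-iux\1_{|x|\le1}\big)\nu(\mathrm dx),\qquad \Psi:=-\operatorname{Re}\psi\ge0 .
\]
The empirical measure of the increments is $\PP_{\Delta,n}$, and $\phi_n=\F\PP_{\Delta,n}$. The H\"older space $C^s$ consists of the functions whose derivatives up to order $\lceil s\rceil-1$ are bounded, the last of them being H\"older continuous of order $s-\lceil s\rceil+1$.

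Fix an even $C^\infty$ probability density $q$ supported in $[-1,1]$, and put
\[
w(x)=\int(1-\cos vx)\,q(v)\dd v,\qquad M(t)=\int_{-\infty}^tw\dd\nu .
\]
The weight $w$ is smooth and $w\asymp1\wedge x^2$. Both $w$ and $(1\wedge x^2)/w$ have bounded variation.

Two problems are treated together. In the \emph{global case} we estimate $N$ and set $V=V^+=\R$. In the \emph{local case} we estimate $\cN$ on $V=\{|t|\ge\zeta\}$ and set $V^+=\{|t|>\zeta'\}$, where $0<\zeta'<\zeta$. The supremum norm on $V$ is $\|\cdot\|_V$. To obtain uniform statements, we allow the triplet to depend on $n$, while the constants $R,s,r,\beta$ below do not.

\begin{assumption}\label{A}
$\sigma^2+\int(x^2\wedge4)\,\nu(\mathrm dx)\le R$, and $\|M\|_{C^s(V^+)}\le R$ for some $s>0$.
\end{assumption}

For a fixed triplet the first inequality is no restriction. The next assumption is used only in Theorem~\ref{thm:general}. In the global case it follows from Assumption~\ref{A}, with $r=s\wedge1$ and a larger $R$.

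\begin{assumption}\label{B}
For some $r\in(0,1]$, $\int_I(1\wedge x^4)\,\nu(\mathrm dx)\le R|I|^r$ for all intervals $I\subset\R$.
\end{assumption}

Constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters and functions, and $n$ is tacitly taken large.

\subsection{The estimator}

The exponent $\psi$ need not be differentiable, so we replace its second derivative by the averaged second difference
\[
\cA f(u)=f(u)-\int f(u+v)\,q(v)\dd v .
\]
This device is classical in proofs of the L\'evy--Khintchine formula \citep[Section 8]{Sato}. One has $\cA\F f=\F[wf]$ and
\[
\Phi:=\cA\psi=a+\F[w\nu],\qquad a:=\frac{\sigma^2}2\int v^2q(v)\dd v .
\]
Let $\Lg z$ be the principal logarithm $\Log z$ if $|z-1|\le1/2$, and zero otherwise or if $z$ is undefined. We estimate $\Phi$ by
\[
\hat\Phi(u)=-\frac1{2\Delta}\int\Lg\Big(\frac{\phi_n(u+v)\,\phi_n(u-v)}{\phi_n(u)^2}\Big)q(v)\dd v .
\]

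The amplification of the noise up to frequency $U$ is measured by
\[
\cE(U)=\frac1U\int_0^U|\phi(u)|^{-2}\dd u,\qquad\text{with estimate}\qquad
\hat\cE_n(U)=\frac1U\int_0^U\big(|\phi_n(u)|^{-2}\wedge n\big)\dd u .
\]
The truncation at $n$ goes back to \citet{Neumann}. See \citet{DK} for another way of reading off a cut-off from $|\phi_n|$. Given $\alpha\in(0,1)$ and $\tau\in\{T,\,T\wedge\Delta^{-1}\}$, let
\[
\cU=\{2^j:j\ge1,\ 2^j\le\exp(\log^2\tau)\},\qquad B_U=U\wedge\sqrt\tau,
\]
\[
\hat U=\max\big\{U\in\cU:\ \hat\cE_n(U')\le B_{U'}^{\alpha}\text{ for all }U'\in\cU\text{ with }\Delta^{-1/2}<U'\le U\big\}.
\]

Fix an even $C^\infty$ function $\chi$ with $\1_{[-1/4,1/4]}\le\chi\le\1_{[-1/2,1/2]}$. Put $\chi_U=\chi(\cdot/U)$, $K=\F^{-1}\chi$ and $K_U=\F^{-1}\chi_U$. Let $b_0$ be the multiple of $\chi-\chi(2\,\cdot)$ with integral one. In the global case we estimate $a$ by a weighted spectral average, as in \citet{BR}:
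\[
\hat a=\hat U^{-1}\int b_0(u/\hat U)\,\hat\Phi(u)\dd u .
\]
In the local case we put $\hat a=0$. With $\hat m=\F^{-1}[(\hat\Phi-\hat a)\chi_{\hat U}]$, the estimators are
\[
\hat N_n(t)=\int_{-\infty}^t\frac{1\wedge x^2}{w(x)}\,\hat m(x)\dd x,\qquad
\hat\cN_n(t)=\begin{cases}\int_{-\infty}^t\hat m/w,&t<0,\\[2pt] \int_t^\infty\hat m/w,&t>0.\end{cases}
\]
The proofs show that these improper integrals converge with probability tending to one. Otherwise the estimators are set to zero.

\subsection{Limit theorems and their optimality}

Our benchmark is the empirical jump measure of the continuously observed path,
\[
\nu^\circ=\frac1T\sum_{t\le T:\,L_t\ne L_{t-}}\delta_{L_t-L_{t-}} .
\]
Define $N^\circ,\cN^\circ,M^\circ$ by substituting $\nu^\circ$ for $\nu$. Let $\mathbb G$ and $\mathbb W$ be the tight centred Gaussian processes with covariances
\[
\E[\mathbb G(t)\mathbb G(t')]=\int_{-\infty}^{t\wedge t'}(1\wedge x^4)\,\nu(\mathrm dx),\qquad
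\E[\mathbb W(t)\mathbb W(t')]=\big(\cN(t)\wedge\cN(t')\big)\1_{tt'>0}.
\]
These are the limit processes of \citet{NRST}.

\begin{theorem}\label{thm:power}
Grant Assumption~\ref{A}, and let $\beta\in(0,2]$ be such that $\Psi(u)\le R|u|^\beta$ for $|u|\ge1$. The value $\beta=2$ is always admissible. Choose $\tau=T\wedge\Delta^{-1}$ and $\alpha<s\wedge1$. If \eqref{new} holds, then, in the global and the local case respectively,
\begin{equation}\label{coupling}
\|\hat N_n-N^\circ\|_\R=o_P(T^{-1/2}),\qquad \|\hat\cN_n-\cN^\circ\|_V=o_P(T^{-1/2}).
\end{equation}
If moreover the triplet is fixed, or more generally if $M$ converges uniformly on $\R$ as $n\to\infty$, then
\begin{equation}\label{clt}
\sqrt T(\hat N_n-N)\to^{\mathcal L}\mathbb G\ \text{ in }\ell^\infty(\R),\qquad
\sqrt T(\hat\cN_n-\cN)\to^{\mathcal L}\mathbb W\ \text{ in }\ell^\infty(V),
\end{equation}
respectively, where $\mathbb G$ and $\mathbb W$ belong to the limiting L\'evy measure.
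\end{theorem}

The estimator uses neither $\beta$ nor $\sigma$, and it uses only a lower bound for $s$. For exponents of arbitrary growth the relevant quantity is
\begin{equation}\label{kappa}
\kappa:=\sup_{A\ge1}\ \limsup_{n\to\infty}\ \sup_{2\le U\le AT^{1/(2s)}}\frac{\log\cE(U)}{\log U}\ \in[0,\infty].
\end{equation}

\begin{theorem}\label{thm:general}
Grant Assumptions~\ref{A} and~\ref{B}, and choose $\tau=T$ and $\alpha<r$. If $\kappa<\alpha(s\wedge1)$, the conclusions of Theorem~\ref{thm:power} hold. In particular, if $r=1\le s$ and $\kappa<1$, they hold for every $\alpha\in(\kappa,1)$.
\end{theorem}

The next theorem shows that neither \eqref{new} nor the constant $1$ can be improved, even for estimation at one point.

\begin{theorem}\label{thm:lower}
Fix a L\'evy process $L$ and numbers $s>0$, $t_0<0$, $\delta>0$. Suppose that
\begin{enumerate}
\item[(a)] $\sup_{|u|\le U}\Psi(u)\asymp U^\beta$ for $U\ge1$, with $\beta\in(0,2]$, and \eqref{new} fails; or that
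\item[(b)] $s\ge1$ and $\kappa>1$.
\end{enumerate}
Then, along a subsequence, there are integrable functions $\varrho_n^\pm\ge0$ with the following properties. Their distribution functions have $C^s(\R)$-norm at most $\delta$ and converge uniformly to a common limit. If an independent compound Poisson process with L\'evy density $\varrho^\pm_n$ is added to $L$, the laws $\mathbf P_n^\pm$ of the sample and the functions $\cN_n^\pm$ satisfy
\[
\|\mathbf P_n^+-\mathbf P_n^-\|_{TV}\to0,\qquad \liminf\sqrt T\,\big(\cN_n^+(t_0)-\cN_n^-(t_0)\big)>0 .
\]
In case (a), if $n\Delta^{1+2s/\beta}(\log n)^{-2s/\beta}$ is unbounded, the last limit can be made infinite.
\end{theorem}

Consequently there is no estimator of $\cN(t_0)$ whose error, multiplied by $\sqrt T$, has the same limit law along both sequences. The same holds for $N$, since $N(t_0)=\cN(t_0)$ for $t_0\le-1$. If $L$ satisfies the assumptions on the process in Theorem~\ref{thm:power} (case (a)) or in Theorem~\ref{thm:general} (case (b)), then so do both sequences, with a larger $R$. Thus no estimator satisfies \eqref{clt} in the locally uniform form stated there. Some uniformity is indispensable in such a statement, because a constant estimator is exact at one L\'evy measure.

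\subsection{Confidence bands}

Let $\nu\ne0$ be fixed and $d^2=\int(1\wedge x^4)\dd\nu$. Then $\|\mathbb G\|_\R$ has the law of $d\max_{[0,1]}|\mathbb B|$ for a Brownian motion $\mathbb B$. By \eqref{clt} and integration by parts, $\hat d^{\,2}=|\int(1\wedge x^2)\dd\hat N_n|$ is consistent for $d^2$. Hence the band $\hat N_n\pm z\hat d/\sqrt T$ has asymptotic coverage $\Pr(\max_{[0,1]}|\mathbb B|\le z)$. The confidence bands and Kolmogorov--Smirnov tests of \citet{NRST} thus extend to the whole range of Theorems~\ref{thm:power} and~\ref{thm:general}.

\section{Reduction to frequency blocks}\label{sec:blocks}

In this section we grant Assumption~\ref{A} and work in one of two settings:
\begin{enumerate}
\item[(I)] $\tau=T\wedge\Delta^{-1}$ and $r:=s\wedge1$;
\item[(II)] $\tau=T$ and Assumption~\ref{B} holds.
\end{enumerate}
In both, $\alpha<r$, and we fix $\alpha'\in(\alpha,r)$. The estimators and $\nu^\circ$ do not change when a drift is added to $L$, so we take $\gamma=0$.

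Put $\hat M(t)=\int_{-\infty}^t\hat m$ and $\bar K(t)=\int_{-\infty}^tK$. Then
\begin{equation}\label{decomp}
\hat M(t)=K_{\hat U}*M(t)+(a-\hat a)\bar K(\hat Ut)+S_{\hat U}(t),\qquad
S_U(t):=\int_{-\infty}^t\F^{-1}[(\hat\Phi-\Phi)\chi_U].
\end{equation}
For a $C^\infty$ function $b$ supported in $[-1/2,1/2]$ define the block
\[
D_{U,b}(t)=\frac1U\int b(u/U)\,e^{-iut}\,(\hat\Phi-\Phi)(u)\dd u .
\]
It vanishes at $\pm\infty$ by the Riemann--Lebesgue lemma. With $b_1(u)=i(\chi(u)-\chi(2u))/(2\pi u)$ we therefore have $S_U-S_{U/2}=D_{U,b_1}$. For $U_0\in\cU$ with $U_0\le\hat U$ this gives
\begin{equation}\label{telescope}
S_{\hat U}=S_{U_0}+\sum_{U\in\cU,\ U_0<U\le\hat U}D_{U,b_1}.
\end{equation}

The low frequencies reproduce the benchmark.

\begin{proposition}\label{prop:low}
For fixed $U_0\ge2$, the function $\F^{-1}[(\hat\Phi-\Phi)\chi_{U_0}]$ is integrable with probability tending to one, and $\|S_{U_0}-K_{U_0}*(M^\circ-M)\|_\R=o_P(T^{-1/2})$.
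\end{proposition}

Let $\cE_n(U)=U^{-1}\int_0^U(|\phi|^{-2}\wedge n)\le\cE(U)$. We call $U\in\cU$ \emph{good} if $\cE_n(U)\le e^RB_U^{\alpha'}$. This property is deterministic.

\begin{proposition}\label{prop:cut}
(i) With probability tending to one, every $U\in\cU$ with $U\le\hat U$ is good.

(ii) Let $\alpha''<\alpha$. Suppose that for every $A\ge1$ there is a constant $C_A$ such that, for large $n$,
\begin{equation}\label{reach}
AT^{1/(2s)}\le\exp(\log^2\tau)\qquad\text{and}\qquad\cE(U)\le C_AB_U^{\alpha''}\quad\text{for }2\le U\le AT^{1/(2s)}.
\end{equation}
Then $\hat U^{-s}=o_P(T^{-1/2})$.
\end{proposition}

The central estimate says that good blocks are negligible, although $1/|\phi|$ may be polynomially large on them.

\begin{theorem}\label{thm:block}
There is $c>0$ such that, for each fixed $b$ and all good $U$,
\[
\sqrt T\;\E\|D_{U,b}\|_V\lesssim B_U^{-c}.
\]
\end{theorem}

These bounds are summable, since for every $c>0$
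\begin{equation}\label{sum}
\sum_{U\in\cU,\ U>U_0}B_U^{-c}\lesssim U_0^{-c}+\tau^{-c/2}\log^2\tau .
\end{equation}
The proof of Theorem~\ref{thm:block} expands the covariance of $e^{iuX_1}/\phi(u)$ in powers of $\Delta$; the terms are those of the Wiener--It\^o chaos expansion. This expresses the variance through the triplet instead of $\PP_\Delta$, which is why no condition on the density of $\PP_\Delta$ appears.

\section{Discussion and examples}\label{sec:disc}

\subsection{Comparison with earlier conditions}

The hypotheses of \citet{NRST} imply ours. Their Assumption 1(b) gives Assumption~\ref{B} with $r=1$. Their Assumption 1(d) bounds the functions
\[
h_t(y)=\int_{x\le t+y}\rho(x-y)\,x^2\,\nu(\mathrm dx),\qquad t\in V,
\]
in $C^s$ near $y=0$. Here $\rho(z)=1\wedge z^{-2}$ in the global case. In the local case $\rho(z)=z^{-2}$ and $t\le-\zeta$, and positive $t$ are treated symmetrically. With $\theta_y(z)=w(z+y)/((z+y)^2\rho(z))$, integration by parts gives
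\[
M(t+y)=\theta_y(t)h_t(y)-\int_{-\infty}^th_z(y)\,\partial_z\theta_y(z)\dd z .
\]
For small $y$, all $y$-derivatives of $\theta_y(z)$ are bounded, and those of $\partial_z\theta_y(z)$ are $O((1+z^2)^{-1})$. Hence $M\in C^s(V^+)$ for a suitable $V^+$.

For fixed $\Delta$, \citet{NR} assume that $(1+|u|)^{-1+\eps}/\phi(u)$ is square integrable for some $\eps>0$. The condition $\kappa<1$ is an analogue of this. It is imposed only up to the frequency $T^{1/(2s)}$, beyond which the bias is negligible.

\subsection{Examples}

\begin{enumerate}
\item \emph{A Brownian component.} If $\sigma>0$, then $\Psi(u)\asymp u^2$ for $|u|\ge1$. The exact condition is $n\Delta^{1+s}=o(\log^sn)$, whatever the jump activity and the tails.

\item \emph{Stable and tempered stable processes of index $\beta\in(0,2)$.} Assumption~\ref{A} holds globally with $s=2-\beta$, for any skewness. Condition \eqref{new} becomes $n\Delta^{4/\beta-1}=o((\log n)^{4/\beta-2})$, whereas \eqref{old} reads $n\Delta^{3-\beta}\to0$. For the inverse Gaussian process, $\Delta=n^{-1/7}$ is now allowed in place of $\Delta=o(n^{-2/5})$. Stable processes themselves were excluded by the moment assumption.

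\item \emph{Logarithmic growth.} Gamma and variance Gamma processes, and compound Poisson processes with a bounded jump density, satisfy Assumptions~\ref{A} and~\ref{B} with $r=s=1$, and $\Psi(u)=O(\log u)$. So $\kappa=0$, and \eqref{clt} holds for \emph{every} sequence $\Delta\to0$ with $T\to\infty$. For $s\ge1$ this growth condition is also necessary. Indeed, $\log\cE(U)\ge\Delta\Psi(U)/2$ by Jensen's inequality and \eqref{Lambda} below. If $\Psi(u)/\log u$ is unbounded as $u\to\infty$, then $\kappa=\infty$ whenever $\Delta\to0$ slowly enough.

\item \emph{A case where the constant matters.} Let $\sigma=0$, and let $\nu$ have a compactly supported density that is smooth away from zero and equals $|x|^{-1}\log(1/|x|)$ near zero. Then $\Psi(u)/\log^2u\to1$, and so $\kappa=s^{-1}\limsup\Delta\log n$. Over $C^s$-neighbourhoods, $s\ge1$, the Donsker theorem for $\cN$ is attainable if $\limsup\Delta\log n<s$ and unattainable if $\limsup\Delta\log n>s$.
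\end{enumerate}

Two cases are left open, both for exponents without power growth. One is the boundary value $\kappa=1$. The other is $s\wedge r<1$, where we do not claim that Theorem~\ref{thm:general} is sharp.

\section{Proofs}\label{sec:proofs}

Theorem~\ref{thm:block} is proved in Section~\ref{sec:key}, and all other results are proved here.

\subsection{Preliminaries}

Put $\Lambda(U)=\sigma^2U^2+\int(U^2x^2\wedge4)\,\nu(\mathrm dx)$. Then $\Lambda(1)\le R$, and $\Lambda(\lambda U)\le\lambda^2\Lambda(U)$ for $\lambda\ge1$. The inequalities $2(1-\cos y)\le y^2\wedge4\le8(1-y^{-1}\sin y)$ give
\begin{equation}\label{Lambda}
\sup_{|u|\le U}\Psi(u)\le\frac{\Lambda(U)}2,\qquad \frac1U\int_0^U\Psi\ge\frac{\Lambda(U)}8 .
\end{equation}
Let $\nu_\sigma=\sigma^2\delta_0+x^2\nu$ and $d_u(x)=(e^{iux}-1)/x$, with $d_u(0)=iu$. In $L^2(\nu_\sigma)$ we have
\begin{equation}\label{du}
\langle d_u,d_{u'}\rangle=\psi(u-u')-\psi(u)-\psi(-u'),\qquad\|d_u\|^2=2\Psi(u),\qquad d_{u+v}(x)=d_u(x)+e^{iux}d_v(x).
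\end{equation}
In particular $\sqrt\Psi$ is subadditive.

\begin{lemma}\label{lem:lin}
Let $\eta=\phi_n/\phi-1$ and $R\Delta\le1/20$. If $|\eta|\le1/20$ on $[u-1,u+1]$, then $(\hat\Phi-\Phi)(u)=\Delta^{-1}\cA[\Log(1+\eta)](u)$. Without any condition on $\eta$,
\[
\big|\hat\Phi-\Phi-\Delta^{-1}\cA\eta\big|(u)\lesssim\Delta^{-1}\Big(|\eta(u)|^2+\int|\eta(u+v)|^2q(v)\dd v\Big).
\]
\end{lemma}

\begin{proof}
Fix $|v|\le1$ and put $z=\Delta(\psi(u+v)+\psi(u-v)-2\psi(u))$. Then $|z|\le2\Delta\Psi(v)\le R\Delta$. If $|\eta|\le1/20$ at $u$ and $u\pm v$, the quotient in the definition of $\hat\Phi$ is the exponential of
\[
z+\Log(1+\eta(u+v))+\Log(1+\eta(u-v))-2\Log(1+\eta(u)).
\]
This number has modulus at most $0.3$, so it equals $\Lg$ of the quotient. Integration against $q$ proves the first claim. In this situation $\Lg$ of the quotient differs from $z+\eta(u+v)+\eta(u-v)-2\eta(u)$ by at most a constant times $|\eta(u+v)|^2+|\eta(u-v)|^2+|\eta(u)|^2$. The same bound holds if one of the three moduli exceeds $1/20$, because $\Lg$ and $z$ are bounded. This proves the second claim.
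\end{proof}

For $f\in L^1$ let $\|f\|_*=\sup_t|\int_{-\infty}^tf|$. Then $\|f*g\|_*\le\|f\|_*\|g\|_1$, and $\|wf\|_*\lesssim\|f\|_*$ by integration by parts. The next bound is a standard symmetrisation argument.

\begin{lemma}\label{lem:max}
For i.i.d.\ real random functions $f_k\in L^1$,
\[
\E\Big\|\sum_{k=1}^n(f_k-\E f_k)\Big\|_*\le4\big(n\,\E\|f_1\|_1^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The left side is at most $2\E\|\sum\eps_kf_k\|_*$, with independent Rademacher signs $\eps_k$. Given the $f_k$, draw independent $\xi_k$ with densities $|f_k|/\|f_k\|_1$, omitting the $k$ with $f_k=0$. Then $\int_{-\infty}^tf_k$ is the conditional mean of $\|f_k\|_1\sgn f_k(\xi_k)\1_{\xi_k\le t}$. Apply Jensen's inequality, order the $\xi_k$, and apply Doob's $L^2$-inequality to the partial sums in the signs. This bounds the conditional expectation of $\|\sum\eps_kf_k\|_*$ by $2(\sum\|f_k\|_1^2)^{1/2}$.
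\end{proof}

\begin{lemma}\label{lem:oracle}
Grant Assumption~\ref{A} and let $Z^\circ=\sqrt T(M^\circ-M)$. Then
\[
\lim_{U\to\infty}\limsup_{n\to\infty}\E\|K_U*Z^\circ-Z^\circ\|_V=0 .
\]
If $M$ converges uniformly, then \eqref{clt} holds with $N^\circ,\cN^\circ$ in place of $\hat N_n,\hat\cN_n$.
\end{lemma}

\begin{proof}
$T\nu^\circ$ is a Poisson random measure with intensity $T\nu$, so $Z^\circ$ has independent centred increments. Put $\mu_1=w^2\nu$. The increment over an interval $I$ has variance $\mu_1(I)$ and fourth cumulant at most $4\mu_1(I)/T$. By Doob's inequality, the oscillations of $Z^\circ$ over disjoint intervals $I_j$ satisfy
\begin{equation}\label{osc}
\E\sup_j(\operatorname{osc}_{I_j}Z^\circ)^4\lesssim\sum_j\big(\mu_1(I_j)^2+\mu_1(I_j)/T\big)\lesssim\sup_j\mu_1(I_j)+1/T .
\end{equation}
In particular $\E\|Z^\circ\|_\R\lesssim1$. Partition $V^+$ into intervals of length $h=U^{-1/2}$. For large $U$ we obtain
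\[
\E\|K_U*Z^\circ-Z^\circ\|_V\lesssim(h^{s\wedge1}+1/T)^{1/4}+\int_{|y|>\sqrt U}|K(y)|\dd y,
\]
which proves the first claim.

On $V$ the weights defining $N$ and $\cN$ are bounded by a multiple of $w$, so \eqref{osc} also holds there for $\sqrt T(N^\circ-N)$ and $\sqrt T(\cN^\circ-\cN)$. The limit of $\mu_1$ is finite and has no atoms in $V$. Finite partitions of $V$ into intervals of small mass therefore give asymptotic tightness \citep[Theorem 1.5.6]{VW}. The covariances converge, and the cumulants of order $k\ge3$ are $O(T^{1-k/2})$. Hence the finite-dimensional distributions converge to the stated Gaussian laws.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:low}}

Constants may depend on $U_0$. Since $\gamma=0$, removing the jumps larger than one shows that $\E[1\wedge X_1^2]\lesssim\Delta$.

\emph{Step 1: Reduction to a linear statistic.} Let $k_0=K_{4U_0}$ and $g=K_{8U_0}-K_{8U_0}*\PP_\Delta$. Then $\|g\|_1\lesssim\E[1\wedge|X_1|]\lesssim\sqrt\Delta$, and $\F g=1-\phi$ on the support of $\chi_{4U_0}$. The function $k_1=\sum_{l\ge1}k_0*g^{*l}$ therefore satisfies
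\[
\F[k_0+k_1]=\chi_{4U_0}/\phi,\qquad\|k_1\|_1+\|k_1'\|_1\lesssim\sqrt\Delta .
\]
For $j=0,1$ put $h_j=k_j*(\PP_{\Delta,n}-\PP_\Delta)$. This is the centred average of the functions $k_j(\cdot-X_i)-k_j$, $i\le n$, whose $L^1$-norms are $\lesssim\Delta^{j/2}(1\wedge|X_i|)$. With $h=h_0+h_1$, the triangle inequality and Lemma~\ref{lem:max} give
\[
\E\|h\|_1\lesssim\sqrt\Delta,\qquad\E\|h\|_*\lesssim\sqrt{\Delta/n},\qquad\E\|h_1\|_*\lesssim\Delta/\sqrt n .
\]
We have $\F h=\eta$ on $[-U_0,U_0]$. Work on the event $\|h\|_1\le1/20$, whose probability tends to one. There $h_2=\sum_{l\ge2}(-1)^{l-1}h^{*l}/l$ converges in $L^1$, and $\|h_2\|_*\le\|h\|_*\|h\|_1=O_P(\Delta/\sqrt n)$. By Lemma~\ref{lem:lin},
\[
\F^{-1}[(\hat\Phi-\Phi)\chi_{U_0}]=\Delta^{-1}K_{U_0}*\big(w(h_0+h_1+h_2)\big)\in L^1 .
\]
The terms with $h_1$ and $h_2$ are $O_P(n^{-1/2})=o_P(T^{-1/2})$ in $\|\cdot\|_*$. Comparing Fourier transforms, we find
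\[
\Delta^{-1}K_{U_0}*(wh_0)=\frac1T\sum_{k=1}^n\big(G(X_k)-\E G(X_k)\big),\qquad G(x):=w(x)K_{U_0}(\cdot-x)\in L^1 .
\]

\emph{Step 2: Comparison with the jumps.} Let $G_k^\circ$ be the sum of $G(L_t-L_{t-})$ over $(k-1)\Delta<t\le k\Delta$. Then $K_{U_0}*(M^\circ-M)$ is the primitive of $T^{-1}\sum_k(G_k^\circ-\E G_k^\circ)$. By Lemma~\ref{lem:max} it remains to prove that
\begin{equation}\label{onejump}
\E\|G(X_1)-G_1^\circ\|_1^2=o(\Delta).
\end{equation}
Fix $\eps\in(0,1)$. Let $J$ be the number of jumps of modulus larger than $\eps$ up to time $\Delta$. Let $X'$ be $X_1$ minus these jumps, and let $\Sigma$ be the sum of the squares of the other jumps. Since $\|G(x)\|_1\lesssim1\wedge x^2$ and $\|G(x+y)-G(x)\|_1\lesssim|y|$,
\[
\|G(X_1)-G_1^\circ\|_1\lesssim\Sigma+X'^2+|X'|\1_{J=1}+J\1_{J\ge2}.
\]
Here $J$ is Poisson with mean $O_\eps(\Delta)$ and is independent of $X'$. The first three cumulants of $X'$ are $O_\eps(\Delta)$, and $\E\Sigma\le R\Delta$. The fourth cumulant of $X'$ and the variance of $\Sigma$ both equal $\Delta\int_{|x|\le\eps}x^4\dd\nu\le R\eps^2\Delta$. The expectation in \eqref{onejump} is thus at most $C\eps^2\Delta+O_\eps(\Delta^2)$, and $\eps$ is arbitrary.\qed

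\subsection{Proof of Proposition~\ref{prop:cut}}

Put $x=|\phi|\vee n^{-1/2}$, $\hat x=|\phi_n|\vee n^{-1/2}$ and $z=\sqrt n|\phi_n-\phi|$. Both $x/\hat x$ and $\hat x/x$ are at most $1+z$, and $\E(1+z)^2\le4$. The variable
\[
\Xi_U=\frac1{U\cE_n(U)}\int_0^Ux^{-2}(1+z)^2\dd u
\]
therefore has mean at most $4$. Clearly $\hat\cE_n(U)\le\Xi_U\cE_n(U)$. From $x^{-2}\le\hat x^{-1}x^{-1}(1+z)$ and the Cauchy--Schwarz inequality we also get $\cE_n(U)\le\Xi_U\hat\cE_n(U)$. Let $\delta>0$. By Markov's inequality and \eqref{sum}, with probability tending to one,
\[
B_U^{-\delta}\le\hat\cE_n(U)/\cE_n(U)\le B_U^\delta\qquad\text{for all }U\in\cU\text{ with }U>\Delta^{-1/2}.
\]
For $1\le U\le\Delta^{-1/2}$ we have $\cE_n(U)\le e^{\Delta\Lambda(U)}\le e^R$. The choice $\delta=\alpha'-\alpha$ now proves (i).

For (ii) take $\delta<\alpha-\alpha''$. On $U>\Delta^{-1/2}$ we have $B_U\ge\Delta^{-1/2}\wedge\sqrt\tau\to\infty$. With probability tending to one, the inequalities defining $\hat U$ therefore hold up to $AT^{1/(2s)}$, and so $\hat U\ge AT^{1/(2s)}/2$. As $A$ is arbitrary, (ii) follows.\qed

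\subsection{Proof of Theorems~\ref{thm:power} and~\ref{thm:general}}

\emph{Step 1: The cut-off is large enough.} We verify \eqref{reach}. In Theorem~\ref{thm:general} we have $\tau=T$, and $U^{s\wedge1}\le AB_U$ for $2\le U\le AT^{1/(2s)}$. So \eqref{reach} holds for any $\alpha''$ strictly between $\kappa/(s\wedge1)$ and $\alpha$.

For Theorem~\ref{thm:power} put
\begin{equation}\label{epsn}
\eps_n=\Delta T^{\beta/(2s)}/\log T .
\end{equation}
Condition \eqref{new} says that $\eps_n\log T/\log n\to0$. If $\Delta\le T^{-\beta/(2s)}$, then $\eps_n\le1/\log T$, and otherwise $\log n\asymp\log T$. Hence \eqref{new} is equivalent to $\eps_n\to0$. It implies $\log\tau\asymp\log T$. For fixed $A$ and $2\le U\le AT^{1/(2s)}$ it follows that
\[
\log\cE(U)\lesssim\Delta U^\beta\lesssim\eps_n\log U\lesssim\eps_n\log B_U ,
\]
so \eqref{reach} holds with $\alpha''=\alpha/2$. In both theorems, Proposition~\ref{prop:cut} gives $\hat U^{-s}=o_P(T^{-1/2})$.

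\emph{Step 2: Bias.} For $t\in V$, $M(t+h)$ differs from its Taylor polynomial at $t$ by $O(|h|^s)$. This holds for all $h\in\R$, because $M$ is bounded. The kernel $K$ is a Schwartz function with integral one whose higher moments vanish. Hence $\|K_U*M-M\|_V\lesssim U^{-s}$.

In the global case,
\[
\frac1U\int b_0(u/U)\Phi(u)\dd u-a=\int\F b_0(Ux)\dd M(x)=-\int(\F b_0)'(y)\,M(y/U)\dd y=O(U^{-s}),
\]
since all moments of $(\F b_0)'$ vanish. So $|\hat a-a|\lesssim\hat U^{-s}+|D_{\hat U,b_0}(0)|$. In the local case, $(a-\hat a)\bar K(Ut)=a\1_{t>0}+O(U^{-s})$ on $V$.

\emph{Step 3: Conclusion.} Fix a dyadic $U_0\ge2$. With probability tending to one, $\hat U>U_0$ and all $U\in\cU$ up to $\hat U$ are good. On this event the sum in \eqref{telescope}, and in the global case also $D_{\hat U,b_0}(0)$, is bounded on $V$ by
\[
\sum_{U>U_0\text{ good}}\big(\|D_{U,b_0}\|_V+\|D_{U,b_1}\|_V\big).
\]
By Theorem~\ref{thm:block} and \eqref{sum}, the mean of this sum is $\lesssim T^{-1/2}(U_0^{-c}+o(1))$. Insert these bounds into \eqref{decomp} and \eqref{telescope}, and use Proposition~\ref{prop:low} and Lemma~\ref{lem:oracle}. Letting $n\to\infty$ and then $U_0\to\infty$ yields
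\[
\|\hat M-M^\circ\|_\R=o_P(T^{-1/2}),\qquad\text{respectively}\qquad\|\hat M-a\1_{(0,\infty)}-M^\circ\|_V=o_P(T^{-1/2}).
\]
The same decomposition shows that $\hat M$ exists and has limits at $\pm\infty$, with probability tending to one. The weight $(1\wedge x^2)/w$, respectively $1/w$, has bounded variation on each component of $V$, and additive constants on a component do not affect the integrals. Integration by parts thus shows that the estimators exist and satisfy \eqref{coupling}. Lemma~\ref{lem:oracle} then gives \eqref{clt}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

As in the lower bounds of \citet{NeR}, we perturb $\nu$ at frequencies where $\phi$ is small. Let $P_0$ be the law at time $\Delta$ for the triplet $(\sigma^2,0,\nu\1_{[-1,1]})$, and let $\phi_0=\F P_0=e^{\Delta\psi_0}$. Then $P_0$ is a convolution factor of $\PP_\Delta$, $|\phi_0|\asymp|\phi|$, $P_0([-1,1])\to1$, and
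\begin{equation}\label{psi0}
|\psi_0'(u)|\le\sigma^2|u|+\int_{|x|\le1}|x|\,(|ux|\wedge2)\,\nu(\mathrm dx)\lesssim|u| .
\end{equation}

\emph{Step 1: A two-point bound.} Let $p(x)=(1+x^2)^{-1}$. In Steps 2 and 3 we find, along a subsequence, frequencies $U\to\infty$ with $U\lesssim T^{1/(2s)}$ and real Schwartz functions $g$ such that
\begin{equation}\label{g}
g(t_0)=1,\qquad\|g\|_{C^s}\lesssim U^s,\qquad|g'|\lesssim Up,\qquad I_n:=\|u\,\F g(u)\phi_0(u)\|_{H^1}^2\to0 ,
\end{equation}
where $\|f\|_{H^1}^2=\|f\|_2^2+\|f'\|_2^2$. If $s<1$ we also have $\|g'\|_1\lesssim1$. Given these, put $\theta=\min(c_2U^{-s},\,T^{-1/2}I_n^{-1/4})$ and
\[
\varrho^\pm=c_1p\pm\theta g'\quad(s\ge1),\qquad\varrho^\pm=c_1p+\theta|g'|\pm\theta g'\quad(s<1).
\]
Choose first $c_1>0$ and then $c_2>0$ small. Then $\varrho^\pm\ge0$, and their distribution functions have $C^s$-norm at most $\delta$. For $s<1$ this uses
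\[
\theta\int_I|g'|\lesssim c_2U^{-s}(1\wedge U|I|)\le c_2|I|^s .
\]
Both distribution functions converge uniformly to that of $c_1p$. Moreover $\cN_n^+(t_0)-\cN_n^-(t_0)=2\theta$. The product $\sqrt T\theta$ stays away from zero, and it tends to infinity if $U=o(T^{1/(2s)})$.

The functions $\varrho^\pm$ have the same mass $\lambda\asymp1$. Put $Q_\pm=\varrho^\pm/\lambda$ and let $H$ be the Hellinger distance. Convolution does not increase $H$. Exchanging one factor at a time therefore gives
\[
H(Q_+^{*j}*P_0,\,Q_-^{*j}*P_0)\le j\,H(Q_+*P_0,\,Q_-*P_0).
\]
The number of added jumps in one increment is Poisson, with second moment $O(\Delta)$. As $H^2$ is jointly convex and is subadditive over products,
\[
H^2(\mathbf P_n^+,\mathbf P_n^-)\lesssim T\,H^2(Q_+*P_0,\,Q_-*P_0)\lesssim T\theta^2\int\frac{(g'*P_0)^2}{p*P_0}\lesssim T\theta^2I_n\le I_n^{1/2}\to0 .
\]
Here we used $p*P_0\gtrsim p$ and Plancherel's identity. It remains to construct $U$ and $g$.

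\emph{Step 2: Case (a).} Pass to a subsequence on which $\eps_n$ from \eqref{epsn} is bounded away from zero. In the situation of the last assertion of the theorem, take one on which $\eps_n\to\infty$. For a large constant $C$ let
\[
U_1=(C\log T/\Delta)^{1/\beta}=(C/\eps_n)^{1/\beta}\,T^{1/(2s)},
\]
and let $U$ maximise $\Psi$ on $[0,U_1]$. Then $\Psi(U)\asymp U_1^\beta$ and $U\asymp U_1$, with constants independent of $C$. Choose $c_3\in(0,1)$ so small that $\Psi\le\Psi(U)/4$ on $[-c_3U,c_3U]$. By subadditivity of $\sqrt\Psi$, and for $C$ large enough,
\[
\Delta\Psi(u)\ge\Delta\Psi(U)/4\ge3\log U\qquad\text{whenever }\big||u|-U\big|\le c_3U .
\]
Take
\[
g(x)=K\big(c_3U(x-t_0)\big)\cos\big(U(x-t_0)\big)/K(0).
\]
The first three properties in \eqref{g} and the bound $\|g'\|_1\lesssim1$ are immediate. On the support of $\F g$ we have $|\phi_0|\lesssim U^{-3}$ and, by \eqref{psi0}, $|\phi_0'|\lesssim U^{-2}$. Since $\|\F g\|_{H^1}\lesssim1$, we get $I_n\lesssim U^{-2}$.

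\emph{Step 3: Case (b).} Fix $\kappa'\in(1,\kappa)$. For some $A$ and along a subsequence, there is a smallest $U\in[2,AT^{1/(2s)}]$ with $\cE(U)\ge U^{\kappa'}$. Since $\Delta\to0$, we have $U\to\infty$, and so $\cE(v)\le v^{\kappa'}$ for $2\le v\le U$. By Jensen's inequality and \eqref{Lambda}, $\Delta\Lambda(v)\le4\log\cE(v)$. Hence $\Delta\Lambda(v)\lesssim\log v$ for $2\le v\le4U$. Split the integral in \eqref{psi0} into the set $|x|\le1/(2U)$ and dyadic shells. This gives
\[
\sup_{|u|\le2U}\Delta|\psi_0'(u)|\lesssim\frac{\Delta\Lambda(2U)}U+\sum_{2\le2^j\le4U}2^{-j}\Delta\Lambda(2^j)\lesssim1 .
\]
On $[-2U,2U]$ we thus have $|\phi_0'|\lesssim|\phi_0|$, and $|\phi_0|$ changes by a bounded factor over distances at most one. Put
\[
h=\big(|\phi_0|^{-2}\1_{[-U,U]}\big)*q,\qquad g(x)=\frac1{\|h\|_1}\int h(u)e^{-iu(x-t_0)}\dd u .
\]
Then
\[
|h|+|h'|+|h''|\lesssim|\phi_0|^{-2}\1_{[-U-1,U+1]},\qquad\int_{-U-1}^{U+1}|\phi_0|^{-2}\asymp\|h\|_1\asymp U\cE(U)\ge U^{1+\kappa'} .
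\]
We have $g(t_0)=1$ and $\|g^{(j)}\|_\infty\le(2U)^j$ for all $j$, so $\|g\|_{C^s}\lesssim U^s$. Two integrations by parts give $|g'|\lesssim Up$. Finally,
\[
I_n\lesssim\frac{U^2}{\|h\|_1^2}\int_{-U-1}^{U+1}|\phi_0|^{-2}\lesssim U^{1-\kappa'}\to0 .
\]
This establishes \eqref{g} and completes the proof.\qed

\section{Proof of Theorem~\ref{thm:block}}\label{sec:key}

Fix a good $U$ and write $B=B_U$ and $\cE_n=\cE_n(U)\lesssim B^{\alpha'}$. The notation $x\lessapprox y$ means that $x\le C_\delta B^\delta y$ for every $\delta>0$.

\subsection{Linearisation}

By \eqref{Lambda}, $\Psi\ge\Lambda(U)/16$ on at least one eighth of $[0,U]$. Hence $8\cE_n\ge e^{\Delta\Lambda(U)/8}\wedge n$. Since $\cE_n\lesssim\sqrt n$, it follows that
\begin{equation}\label{logB}
\Delta\Lambda(U)\lesssim\log B .
\end{equation}
We introduce the deterministic weight $\vartheta=1\wedge n|\phi|^2$, for which $\vartheta|\phi|^{-2}=|\phi|^{-2}\wedge n$. Let $|u|\le U$ and $|v|\le1$. By \eqref{du} we have $\|d_{u+v}-d_u\|\le\sqrt R$, so \eqref{logB} gives $\Delta|\Psi(u+v)-\Psi(u)|\lesssim\sqrt{\Delta\log B}$. Consequently,
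\begin{equation}\label{slow}
|\phi(u+v)|^{-1}\lessapprox|\phi(u)|^{-1},\qquad|\vartheta(u+v)-\vartheta(u)|\lessapprox\sqrt\Delta\,\vartheta(u).
\end{equation}

Write $\hat\Phi-\Phi=\vartheta\Delta^{-1}\cA\eta+\mathcal R$, with
\[
\mathcal R=\vartheta\,(\hat\Phi-\Phi-\Delta^{-1}\cA\eta)+(1-\vartheta)(\hat\Phi-\Phi).
\]
For the first term we use Lemma~\ref{lem:lin}, the bound $\E|\eta|^2\le n^{-1}|\phi|^{-2}$ and \eqref{slow}. The second term is $O(\Delta^{-1})=O(n/T)$, and it vanishes unless $|\phi|^{-2}>n$. Hence $\E|\mathcal R|\lessapprox T^{-1}(|\phi|^{-2}\wedge n)$ on $[-U,U]$. The contribution of $\mathcal R$ to $\sqrt T\,\E\|D_{U,b}\|_V$ is therefore
\begin{equation}\label{rem}
\lessapprox\cE_n/\sqrt T\lesssim B^{\alpha'-1}.
\end{equation}

Put $f(u)=b(u/U)\vartheta(u)$. The linear part of $\sqrt TD_{U,b}$ is
\[
Z(t)=\frac1{\sqrt T}\sum_{k=1}^nY_k(t),\qquad Y_k(t)=\frac1U\int f(u)\,e^{-iut}\,\cA\big[e^{i\,\cdot\,X_k}/\phi\big](u)\dd u .
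\]
The $Y_k$ are i.i.d.\ and centred, because $\cA1=0$. By \eqref{slow} and the Cauchy--Schwarz inequality,
\begin{equation}\label{env}
|Y_k(t)|^2\lessapprox\cE_n .
\end{equation}

\subsection{The variance of a block}

\begin{lemma}\label{lem:var}
The function $\mathcal V(t)=\E|Y_1(t)|^2$ satisfies
\[
\int_\R\mathcal V(t)\dd t\lessapprox\Delta\,\cE_n/U,\qquad\sup_{t\in V}\mathcal V(t)\lessapprox\Delta\,\cE_nB^{-r}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Expansion.} By \eqref{du},
\[
\E\bigg[\frac{e^{iuX_1}}{\phi(u)}\,\overline{\Big(\frac{e^{iu'X_1}}{\phi(u')}\Big)}\bigg]=e^{\Delta\langle d_u,d_{u'}\rangle}=\sum_{m\ge0}\frac{\Delta^m}{m!}\big\langle d_u^{\otimes m},d_{u'}^{\otimes m}\big\rangle_{L^2(\nu_\sigma^{\otimes m})},
\]
locally uniformly in $u,u'$. Therefore
\[
\mathcal V(t)=\sum_{m\ge1}\frac{\Delta^m}{m!}\int\Big|\frac1U\int f(u)e^{-iut}\,\cA\big[d_\cdot^{\otimes m}(x)\big](u)\dd u\Big|^2\nu_\sigma^{\otimes m}(\mathrm dx).
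\]
Multiplying out the last identity in \eqref{du} gives
\[
\cA\big[d_\cdot^{\otimes m}(x)\big](u)=-\sum_{\emptyset\ne S\subset\{1,\dots,m\}}p_{|S|}(x_S)\,e^{iu\sum_{j\in S}x_j}\prod_{j\notin S}d_u(x_j),\qquad p_k:=\int d_v^{\otimes k}\,q(v)\dd v .
\]
Let $\mu_k$ be the image of $|p_k|^2\nu_\sigma^{\otimes k}$ under $x\mapsto x_1+\dots+x_k$. We have $p_1(x)=-w(x)/x$ and $p_1(0)=0$. Also $|d_v(x)|\le1\wedge2/|x|$ for $|v|\le1$. Hence
\[
\mu_1=w^2\nu,\qquad\mu_k\le\nu_2^{*k},\qquad\text{where }\ \nu_2:=\sigma^2\delta_0+(x^2\wedge4)\nu\ \text{ has mass at most }R .
\]
For $l\ge0$ and $y\in\R^l$ put
\[
f_y(u)=f(u)\,d_u^{\otimes l}(y),\qquad F_y(z)=\frac1U\int f_y(u)e^{iuz}\dd u .
\]
Fix $\delta\in(0,1)$ and let $\Delta'=(1+\delta)\Delta$. Below, multiplicative constants may depend on $\delta$, but the constant $C$ in exponents does not. The Cauchy--Schwarz inequality gives $|\sum_Sa_S|^2\le(1+\delta)^m\sum_S\delta^{-|S|}|a_S|^2$. With $k=|S|$ and $l=m-k$ we obtain
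\begin{equation}\label{master}
\mathcal V(t)\le\int\Gamma(z-t)\,\mu(\mathrm dz),
\end{equation}
where
\[
\mu:=\sum_{k\ge1}\frac{(\Delta'/\delta)^k}{k!}\,\mu_k,\qquad
\Gamma(z):=\sum_{l\ge0}\frac{\Delta'^{\,l}}{l!}\int|F_y(z)|^2\,\nu_\sigma^{\otimes l}(\mathrm dy).
\]
The measure $\mu$ has mass $O(\Delta)$. By Plancherel's identity, \eqref{du} and \eqref{logB},
\begin{equation}\label{Gamma}
\int\Gamma=\frac{2\pi}{U^2}\int|f(u)|^2e^{2\Delta'\Psi(u)}\dd u\lesssim B^{C\delta}\,\cE_n/U .
\end{equation}
Integrating \eqref{master} over $t$ proves the first claim.

\emph{Step 2: Concentration functions.} For a measure $\varrho$ let $Q(\varrho)=\sup\{\varrho(I):|I|=1/U\}$, the supremum being over intervals. On such an interval,
\[
\sup_I|F_y|^2\le\int_I\big(U|F_y|^2+2|F_y||F_y'|\big).
\]
Moreover $\|F_y'\|_2\le U\|F_y\|_2$. Summing over a partition of $\R$ and using \eqref{Gamma}, we get
\begin{equation}\label{PP}
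\sup_{t\in\R}\int\Gamma(z-t)\,\varrho(\mathrm dz)\le3UQ(\varrho)\int\Gamma\lesssim B^{C\delta}\,\cE_n\,Q(\varrho).
\end{equation}

\emph{Step 3: Setting (II).} Assumption~\ref{B} gives $Q(\mu_1)\lesssim U^{-r}$. Let $|I|=1/U$. By symmetry,
\[
\nu_2^{*2}(I)\le2\int\nu_2\big((I-y)\cap\{|x|\ge|y|\}\big)\,\nu_2(\mathrm dy).
\]
The part $|y|\le1/U$ of the integral is at most $R\,\nu_2([-1/U,1/U])\le RU^{-2}\Lambda(U)$. For $|y|>1/U$ the integrand is $\lesssim U^{-r}/(1\wedge y^2)$, by Assumption~\ref{B}. This part is thus $\lesssim U^{-r}\nu(|y|>1/U)\le U^{-r}\Lambda(U)$. For $k\ge2$ we have $Q(\mu_k)\le R^{k-2}Q(\nu_2^{*2})$. With \eqref{logB} we conclude that
\[
Q(\mu)\lesssim\Delta U^{-r}\big(1+\Delta\Lambda(U)\big)\lesssim\Delta B^{-r}\log B .
\]
The second claim now follows from \eqref{master} and \eqref{PP}.

\emph{Step 4: Setting (I).} Here $\Delta\le1/\tau\le B^{-2}$. The terms with $k\ge2$ in $\mu$ have total mass $O(\Delta^2)$, and $Q(\mu_1|_{V^+})\lesssim U^{-r}$ by Assumption~\ref{A}. So $Q(\mu|_{V^+})\lesssim\Delta B^{-r}$, and \eqref{PP} bounds the part $z\in V^+$ of \eqref{master} as required. The remaining part occurs only in the local case. As $\mu(\R)\lesssim\Delta$, it suffices to show that
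\begin{equation}\label{far}
\sup_{|z|\ge\zeta-\zeta'}\Gamma(z)\lesssim B^{C\delta}\,(U^{-2}+\Delta)\,\cE_n .
\end{equation}
For such $z$ we have $\int|e^{-ivz}-1|^2q(v)\dd v=2w(z)\gtrsim1$. Also
\[
(e^{-ivz}-1)F_y(z)=\frac1U\int_{-U}^U\big(f_y(u+v)-f_y(u)\big)e^{iuz}\dd u\qquad\text{for }|v|\le1 .
\]
Therefore
\[
|F_y(z)|^2\lesssim\frac1U\int\!\!\int_{-U}^U|f_y(u+v)-f_y(u)|^2\dd u\;q(v)\dd v .
\]
By \eqref{slow}, $|f(u+v)-f(u)|\lessapprox(U^{-1}+\sqrt\Delta)\vartheta(u)$. Put $\omega=\|d_u\|+\sqrt R$. A telescoping sum gives $\|d_{u+v}^{\otimes l}-d_u^{\otimes l}\|\le l\sqrt R\,\omega^{l-1}$. Uniformly in $l$, we thus have
\[
\int|f_y(u+v)-f_y(u)|^2\,\nu_\sigma^{\otimes l}(\mathrm dy)\lessapprox\vartheta(u)^2\big((U^{-2}+\Delta)\,\omega^{2l}+l^2\omega^{2l-2}\big).
\]
Multiplied by $\Delta'^{\,l}/l!$ and summed over $l$, the right side is
\[
\lesssim(U^{-2}+\Delta)\,\vartheta(u)^2(1+\Delta'\omega^2)\,e^{\Delta'\omega^2}.
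\]
By \eqref{logB}, $\Delta'\omega^2\le2\Delta\Psi(u)+C\delta\log B+C\sqrt{\log B}$. The last display is therefore $\lesssim B^{C\delta}(U^{-2}+\Delta)(|\phi(u)|^{-2}\wedge n)$. Averaging over $u$ proves \eqref{far}.
\end{proof}

\subsection{The supremum over $t$}

For i.i.d.\ centred variables $\xi_k$ and $p\ge2$, the inequality of \citet{Ros} states that
\[
\E\Big|\sum_{k=1}^n\xi_k\Big|^p\le C_p\big((n\E|\xi_1|^2)^{p/2}+n\E|\xi_1|^p\big).
\]
Combine this with \eqref{env}, Lemma~\ref{lem:var} and $1/T\le B^{-2}$. For $t\in V$ we obtain
\[
\E|Z(t)|^p\lessapprox\Big(\frac{\mathcal V(t)}\Delta+\frac{\cE_n}T\Big)^{p/2-1}\frac{\mathcal V(t)}\Delta\lessapprox B^{(\alpha'-r)(p/2-1)}\,\frac{\mathcal V(t)}\Delta .
\]
By the first part of Lemma~\ref{lem:var},
\[
U\int_V\E|Z(t)|^p\dd t\lessapprox B^{\alpha'+(\alpha'-r)(p/2-1)}.
\]
Since $\alpha'<r$, we can fix $p$ so large that the exponent is less than $-1$. The process $Z'/U$ has the same form as $Z$, with $-iub(u)$ in place of $b(u)$, so it obeys the same bound. Every point of $V$ lies in an interval of length $1/U$ contained in $V$. Hence
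\[
\|Z\|_V^p\le\int_V\big(U|Z|^p+p|Z|^{p-1}|Z'|\big)\lesssim U\int_V\big(|Z|^p+|Z'/U|^p\big).
\]
It follows that $\E\|Z\|_V\lesssim B^{-1/p}$. Together with \eqref{rem}, this proves the theorem with $c=\min(1/p,(1-\alpha')/2)$.\qed

\end{document}
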